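\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Aut}{Aut}

\title{Associahedra as Local Models for Smooth Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Stasheff's associahedra decide which piecewise linear manifolds can be smoothed. A compact connected PL manifold with nonempty boundary has a compatible smooth structure if and only if it can be cut into cubes so that the cell dual to each interior cube is a product of associahedra. A closed PL manifold $M$ is therefore smoothable exactly when $M\times[0,1]$ can be cut in this way. Behind this is the fact that the classifying space of products of associahedra has $BO$ as a retract and is rationally equivalent to it. We also find that the rational Pontryagin classes of such a manifold are obtained by counting, with signs, the $4k$-dimensional associahedra among the dual cells.
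\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The polytopes of coherence theory are built by recursion. Every face of an associahedron is a product of smaller associahedra \cite{Sta}, and the multiplihedra and Forcey's composihedra have facets assembled in the same manner from earlier polytopes \cite{For}. The recursion is usually read as algebra: it makes these sequences into an operad and its modules. Here we keep only the combinatorial types of the associahedra, the inclusions of their faces, and their symmetries, and we ask what these alone are able to describe. The answer is differentiable structure.

Every smooth manifold can be triangulated, but a triangulated manifold need not be smoothable \cite{Ker}. It is an old problem to express the difference in local combinatorial terms. One would like a list of local pictures which is short enough to force smoothability and long enough to build every smooth manifold. The cubical lattice by itself is too short a list, since it only produces tangent bundles with finite structure group. The list of all PL spheres is too long. Our main result, Theorem~\ref{main}, is that the associahedra meet both demands.

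\begin{quote}
\emph{A compact connected PL manifold with nonempty boundary is smoothable if and only if it has a cubulation in which the link of every interior cube is dual to a product of associahedra.}
\end{quote}

The list is finite in each dimension, and no labels, coordinates or orderings are attached to the cubes. For closed $M$ the criterion is applied to $M\times[0,1]$. The extra factor cannot be removed, because a closed manifold with such a cubulation is aspherical.

Section~\ref{two} recalls earlier work and states the results we quote. In Section~\ref{three} we define associahedral cubulations and smooth them by a recursive construction. In Section~\ref{four} we study the classifying space of their local models by counting faces. In Section~\ref{five} we realize every vector bundle by these models, state the main theorem, and find the Pontryagin classes. Section~\ref{six} proves the main theorem.

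The two halves of the theorem use different features of the associahedra. Smoothability comes from the product structure of their faces. Universality comes from their dihedral symmetry, which is hidden in the rooted realizations of \cite{Lod,For}. The symmetries of the $n$-gon supply an approximation to the group $O(2)$, and a theorem of Becker builds all vector bundles out of plane bundles.

We leave two questions open. Our proof gives no bound on the number of cubes. We also do not know what structure is described when the multiplihedra and composihedra are admitted as well. They are not simple polytopes, so their duals are not links in a cube complex.

\section{Associahedra in categories and manifolds}\label{two}

\subsection{Coherence and moduli}
As in \cite{For}, $\K(m)$ denotes the associahedron of dimension $m-2$. Its faces correspond to bracketings of $m$ letters, or to dissections of an $(m+1)$-gon. Associahedra tile the real moduli space of stable rational curves \cite{Kap,Dev}, and their products are the cells dual to the strata of the space of ribbon graphs. Igusa \cite{Igu} and Mondello \cite{Mon} proved that the locus of ribbon graphs with a $(2r+3)$-valent vertex is dual to $\pm2^{r+1}(2r+1)!!\,\kappa_r$. We will see that for even $r$ this is an instance of a formula valid on any associahedral manifold.

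\subsection{Smoothings and local formulas}
The principle that coherent linear models of the links produce a smoothing goes back to Cairns and Whitehead \cite{Cai,Whi}. Levitt \cite{Lev} studied classifying spaces built from links, and MacPherson \cite{Mac} proposed to record a differentiable structure by oriented matroids. Local formulas for Pontryagin classes are found in \cite{GM,Gai}. Cooper and Thurston \cite{CT} showed that five vertex links suffice to triangulate all closed orientable $3$-manifolds, and families of manifolds defined by finitely many local models are studied in \cite{CMP}. Ontaneda \cite{Ont} adapts a given smooth structure to a smooth cubulation by choosing smoothings of the links. In our setting these are chosen once for all manifolds. We know of no earlier list of links that characterizes smoothability.

\subsection{Results we quote}\label{quote}

\noindent\textbf{(A) Dihedral coordinates} \cite{Bro,AHL}. Take a variable $u_v$ for each diagonal $v$ of an $n$-gon. The equations
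$$u_v+\prod_{w\text{ crosses }v}u_w=1$$
define a smooth variety of dimension $n-3$, on which the $u_v$ cut out smooth divisors with normal crossings. The positive solutions are the configurations $(z_1,\dots,z_n)$ in $\R P^1$, in dihedral order and modulo $PGL_2(\R)$, by way of
$$u_{ij}=\frac{|z_i-z_{j+1}|\,|z_{i+1}-z_j|}{|z_i-z_j|\,|z_{i+1}-z_{j+1}|}.$$

\noindent\textbf{(B) The Segal--Becker theorem} \cite{Seg,Bec}. The infinite loop map $\Omega^\infty\Sigma^\infty BO(2)\to BO$ which extends the inclusion of $BO(2)$ is surjective on homotopy classes of maps from any finite complex.

\smallskip
\noindent\textbf{(C) Haefliger's theorem} \cite{Hae}. Let $\Gamma$ be the groupoid of germs of a pseudogroup of diffeomorphisms of a $d$-manifold, and let $\nu$ be the normal bundle on $B\Gamma$. Let $W$ be a smooth $d$-manifold with no compact component. If $TW$ is a pullback of $\nu$, then $W$ has a smooth atlas whose transition germs lie in $\Gamma$.

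\smallskip
\noindent\textbf{(D) Smooth triangulations} \cite{Mun,HM}. Call a compact region $N$ of a smooth manifold \emph{piecewise smooth} if it is a finite union of manifolds with corners which meet in faces and locally look like a set of coordinate orthants. Then $N$ has a smooth triangulation in which all faces are subcomplexes. If a vector field crosses $\partial N$ transversely outward, then $N$ is smoothable by rounding corners. Suppose also that $N$ and a smooth region $M$ differ only in a collar swept out by flow lines, each crossing both boundaries once and transversely. Then the smooth triangulations of $N$ and $M$ are PL homeomorphic, and the interiors are diffeomorphic.

\smallskip
We also use the homology of free $E_\infty$-spaces \cite{CLM}, and the group completion theorem in the form that the comparison map is acyclic \cite{RW}.

\section{Recursive definition of the charts}\label{three}

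\begin{definition}
For $n\ge4$ let $\Sigma_n$ be the simplicial complex of sets of pairwise noncrossing diagonals of an $n$-gon. It is the boundary of the polytope dual to $\K(n-1)$. An \emph{associahedral sphere} is a complex $\Sigma$ isomorphic to a join of finitely many $\Sigma_n$, the empty join included. Its \emph{rank} is $|\Sigma|=\dim\Sigma+1$. It is \emph{essential} if it has no factor $\Sigma_4=S^0$.
\end{definition}

These complexes are flag. We write $v\times w$ when $v$ and $w$ are distinct vertices not joined by an edge. The factors of $\Sigma$ are the connected components of the relation $\times$, so every isomorphism respects them. A diagonal cuts a polygon into two polygons, and so the link of any simplex in an associahedral sphere is associahedral.

\begin{definition}
An \emph{associahedral cubulation} of a compact PL manifold is a cube complex $X$, PL homeomorphic to it, in which every cube not contained in $\partial X$ has an associahedral link. Cubes are embedded and meet in common faces.
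\end{definition}

\begin{example}
An interior cube of codimension two lies in four or five top cubes. In codimension three the dual cell is a cube, a pentagonal prism or $\K(5)$.
\end{example}

Let $V$ be the vertex set of $\Sigma$. The \emph{cubical cone} is
$$C(\Sigma)=\{y\in[0,\infty)^V:\text{the support of }y\text{ is a simplex of }\Sigma\}.$$
We write $C_{<r}$ and $C_{\le r}$ for the parts where all coordinates are $<r$ or $\le r$. There are identifications
\begin{equation}\label{rec}
C(\Sigma*\Sigma')=C(\Sigma)\times C(\Sigma'),\qquad
\{y_v>0\}=(0,\infty)\times C(\lk v),\qquad C(\Sigma_4)=\R.
\end{equation}

\begin{theorem}\label{cones}
The cones on associahedral spheres carry smooth structures with the following properties.
\begin{enumerate}
\item Isomorphisms of spheres, dilations, and the identifications \eqref{rec} are diffeomorphisms.
\item $C_{\le r}(\Sigma)$ is a manifold with corners whose smooth triangulation is a PL ball. Its interior is diffeomorphic to $\R^{|\Sigma|}$.
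\item Let $L$ be the plane representation of the dihedral group $D_n$ of order $2n$. The tangent space $V_n$ at the apex of $C(\Sigma_n)$ satisfies
$$V_n\oplus L\oplus\det\ \cong\ \R^n\otimes\det,$$
where $\R^n$ is the permutation representation on the sides of the $n$-gon.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Collars.} Put $\rho(x)=e^{1+1/x}$ for $x<0$ and $\rho(x)=0$ for $x\ge0$. Define
$$E(\Sigma)=\Big\{x\in\R^V:\ \rho(x_v)+\prod_{w\times v}\rho(x_w)=1\text{ for all }v\Big\}.$$
This is natural in $\Sigma$ and turns joins into products. It is a smooth submanifold. Indeed by (A), near any solution $u=\rho(x)$ the variety is a graph over a set of coordinates containing all those $u_v$ that vanish. At the other coordinates $\rho$ is a local diffeomorphism, so $E(\Sigma)$ is a graph over the corresponding $x_v$.

If $x_v\ge0$, the equations force $x_w=-1$ for all $w\times v$, and what remains is the system for $\lk v$. Thus
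$$\{x_v\ge0\}=[0,\infty)\times E(\lk v).$$
The subset $P$ where all $x_v\le0$ is a compact manifold with corners.

\emph{A concave function.} Let $\Sigma=\Sigma_n$, and let $m_v$ be the number of diagonals crossing $v$. On the interior of $P$ put
$$\Phi=\sum_v m_v\log u_v=\sum_v m_v(1+1/x_v).$$
This function is invariant under $\Aut\Sigma$ and tends to $-\infty$ at $\partial P$. Since $m_{ij}=(j-i-1)(n-j+i-1)$, substitution of the cross-ratios gives
$$\Phi=(n-3)\sum_{\text{adjacent}}\log|z_i-z_j|-2\sum_{\text{nonadjacent}}\log|z_i-z_j|.$$
Place $z_n$ at infinity and write $z_{i+1}-z_i=e^{t_i}$. Then $\Phi$ is a linear function of $t$ minus twice a sum of the convex functions $\log(e^{t_i}+\dots+e^{t_{j-1}})$. The term with $i=1$, $j=n-1$ has positive definite Hessian modulo $(1,\dots,1)$. Hence $\Phi$ has exactly one critical point $o$, a nondegenerate maximum.

\emph{A radial field.} We construct complete vector fields $\xi_\Sigma$ on $E(\Sigma)$, natural for isomorphisms and joins, such that
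\begin{enumerate}
\item[(i)] on $\{x_v\ge0\}$ we have $\xi_\Sigma=(1+x_v)\partial_v+\xi_{\lk v}$;
\item[(ii)] $\xi_\Sigma$ has a single zero $o$, where its linearization is the identity, and every other trajectory starts at $o$ and eventually leaves $P$.
\end{enumerate}
We use induction on rank. For a join take the product field. For $\Sigma_n$, the formulas in (i) agree on overlaps by induction. They define the field outside the interior of $P$, and we extend it smoothly a little way inside. There
$$\xi\Phi=-\sum m_v\,\xi(x_v)/x_v^2,$$
which is negative close to $\partial P$, because $\xi(x_v)$ is near $1$ when $x_v$ is near $0$. Patch this field with $-\operatorname{grad}\Phi$, for an invariant metric equal at $o$ to minus the Hessian. Then average over $\Aut\Sigma$. The result satisfies $\xi\Phi<0$ inside $P$ except at $o$, and this gives (ii). Completeness follows from (i). Let $\phi_t$ be the flow.

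\emph{Cone coordinates.} If $x_v(\phi_tp)\ge0$ for some $t$, put $y_v(p)=e^{-t}(1+x_v(\phi_tp))$. By (i) this is independent of such $t$. Otherwise put $y_v(p)=0$. Let $h=(y_v)$.

The flow extends the product structure on $\{x_v\ge0\}$ to a diffeomorphism $\{y_v>0\}\cong(0,\infty)\times E(\lk v)$. Under it $h$ becomes $\mathrm{id}\times h_{\lk v}$. By (ii) these open sets cover $E(\Sigma)\setminus\{o\}$. So by induction $h$ maps the complement of $o$ homeomorphically onto the complement of the apex of $C(\Sigma)$. Moreover $h(\phi_tP)=C_{\le e^t}$, and the sets $\phi_tP$ form a neighborhood basis of $o$. Thus $h$ is a homeomorphism, and we use it to transport the smooth structure to $C(\Sigma)$.

The flow becomes dilation, and (1) follows. For $\Sigma_4$ we use that a field on a line, with a zero of derivative $1$, is smoothly conjugate near that zero to $y\partial_y$. For (2), compare $P$ with a small round ball about $o$ using (D).

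For (3), the regular configuration has no tangent vector fixed by rotation, so it is the critical point $o$. The tangent space there is $\bigoplus T_{z_i}\R P^1$ modulo $\mathfrak{pgl}_2$. These two representations are $\R^n\otimes\det$ and $L\oplus\det$.
\end{proof}

The open star of a cube $c$ is $c^\circ\times C_{<1}(\lk c)$. By Theorem~\ref{cones}(1), the open stars of cubes with associahedral links form a smooth atlas on their union. Subdividing every edge into $m$ equal parts keeps the links associahedral and does not change this smooth structure.

The \emph{handle} $H_c$ is the product of the middle-third subcube of $c$ with $C_{\le1/3}(\lk c)$.

\begin{lemma}\label{handles}
Let $\U$ be a finite set of cubes with associahedral links, closed under passing to larger cubes. Then $N=\bigcup_{c\in\U}H_c$ is a piecewise smooth region with a transverse outward field. Its smooth triangulation is PL homeomorphic to $N$ with the cubical PL structure.
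\end{lemma}

\begin{proof}
Let $p\in N$. Consider the cube coordinates of $p$ that equal $1/3$ or $2/3$. Normalize them to functions $t_1,\dots,t_r$ which vanish at $p$ and are positive toward the middle third. They belong to a smooth coordinate system, and the handles at $p$ are its $2^r$ orthants. Increasing $t_j$ leads to the handle of a larger cube. So near $p$ the set $N$ is a union of orthants, stable under increasing any $t_j$.

At a boundary point $N$ is therefore the region above a Lipschitz graph, and every vector with all $dt_j<0$ points transversely outward. This condition is convex, so a partition of unity gives a global field.

Each face of a handle is the product of a cube with some $C_{\le1/3}(\Sigma)$. It is a PL ball in the cubical structure, and by Theorem~\ref{cones}(2) also in the smooth triangulation. Two complexes of PL balls with the same face poset are PL homeomorphic, by coning cell after cell.
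\end{proof}

\begin{theorem}\label{smooth}
A compact PL manifold with an associahedral cubulation $X$ is smoothable.
\end{theorem}

\begin{proof}
Let $\U$ consist of the cubes not contained in $\partial X$. The handles of the remaining cubes form a regular neighborhood of $\partial X$, which is a collar. So $X$ is PL homeomorphic to $N$. Apply Lemma~\ref{handles} and (D).
\end{proof}

\section{Combinatorics of the classifying space}\label{four}

\begin{definition}
Let $\C_d$ be the following category. An object is a pair $(Q,\Sigma)$ of a cube and an associahedral sphere with $\dim Q+|\Sigma|=d$. We think of it as the manifold $Q^\circ\times C_{<1}(\Sigma)$. A morphism $(Q',\Sigma')\to(Q,\Sigma)$ consists of a simplex $\sigma$ of $\Sigma$, possibly empty, and isomorphisms
$$Q'\cong Q\times[0,1]^\sigma,\qquad \Sigma'\cong\lk\sigma.$$
Morphisms are composed as the smooth open embeddings which they define. Let $\B_d$ be the classifying space of $\C_d$.
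\end{definition}

Each $\B_d$ is connected and of finite type. Products make $\C=\coprod\C_d$ symmetric monoidal, so $\B=\coprod\B_d$ is an $E_\infty$-space. Every object is diffeomorphic to $\R^d$. The topological category of such manifolds and open embeddings has classifying space $BO(d)$, and so tangent bundles give an $E_\infty$-map
$$\tau:\B\longrightarrow\coprod_d BO(d).$$
Product with an open interval gives maps $\B_d\to\B_{d+1}$. We write $\B_\infty$ for their homotopy colimit.

Filter $\C$ by the rank of the essential part of $\Sigma$, and let $\B^{(j)}$ be the part of $\B$ of filtration at most $j$. The category of filtration zero is the free symmetric monoidal category on $\C_1$. So $\F=\B^{(0)}$ is the free $E_\infty$-space on $Y=\B_1$, that is, $\F_k\simeq(Y^k)_{hS_k}$.

The category $\C_1$ has two objects up to isomorphism, each with automorphism group $\Z/2$. The product of these groups acts simply transitively on the four morphisms between them. Hence $Y\simeq B\Z/2\vee B\Z/2$.

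\begin{lemma}\label{strata}
The space $\B^{(j)}$ is obtained from $\B^{(j-1)}$ by attaching the mapping cylinders of
$$\F\times\Sigma_{h\Aut\Sigma}\longrightarrow\F\times B\Aut\Sigma,$$
one for each essential sphere $\Sigma$ of rank $j$. The attaching maps are $\F$-equivariant.
\end{lemma}

\begin{proof}
The source of a morphism has filtration at most that of its target. The objects of filtration exactly $j$ form a category with classifying space $\coprod\F\times B\Aut\Sigma$. So $\B^{(j)}$ is a double mapping cylinder. Its middle term is the homotopy colimit, over these objects $x$, of the categories of morphisms into $x$ from lower filtration.

If $x$ has essential part $\Sigma$, that category is equivalent to the poset of those simplices of the sphere of $x$ which meet $\Sigma$. Intersecting with $\Sigma$ is a natural homotopy equivalence onto the poset of nonempty simplices of $\Sigma$.
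\end{proof}

The only essential sphere of rank two is the pentagon $\Sigma_5$. It is attached along a loop $\gamma$ in $\F_2$. Going around five quadrants interchanges the two coordinate directions, so $\gamma$ maps to the transposition in $S_2$.

\begin{lemma}\label{pi}
For $d\ge2$ the group $\pi_1\B_d$ is abelian, and each coordinate inclusion $Y\to\B_d$ is surjective on $\pi_1$. In particular $\pi_1\B_d$ is a quotient of $(\Z/2)^2$.
\end{lemma}

\begin{proof}
Put $G=\pi_1Y$. By Lemma~\ref{strata}, $\pi_1\B_d$ is the quotient of $G\wr S_d$ by the normal closure of $\gamma$. Conjugation by $\gamma$ interchanges two commuting copies of $G$. These therefore have the same image, which is abelian. The same holds for any two copies. Finally, the relation $\gamma=1$ and its conjugates put every transposition in that image.
\end{proof}

Homological stability for symmetric groups would make $\B_d\to\B_{d+1}$ only about $d/2$-connected. The pentagon doubles this range. The idea that killing a class in $H_1$ improves stability is taken from \cite{GKR}.

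\begin{theorem}\label{stab}
For $d\ge2$ the pair $(\B_{d+1},\B_d)$ is $d$-connected.
\end{theorem}

\begin{proof}
Fix a prime field $k$. Let $F$ and $R$ be the chains on $\F$ and $\B$, graded by the \emph{weight} $d$. Thus $R$ is an $E_\infty$-algebra over $F$. Call a weight-graded complex \emph{steep} if its homology vanishes in degrees less than the weight. By Lemma~\ref{strata}, $R$ has a filtration by $F$-modules with quotients $F\otimes W_j$. Here $W_j$ has weight $j$ and is the chain complex of a wedge of homotopy orbits of $j$-spheres, so it is steep.

Let $s\in H_0(Y)$ be the class of a point. We claim that the cofiber $R/s$ is steep, that is, $H_i(\B_d,\B_{d-1};k)=0$ for $i<d$. Recall that $H_*(F)$ is a free graded commutative algebra on admissible Dyer--Lashof monomials applied to a basis of $H_*(Y)$.

\emph{Characteristic other than two.} In characteristic zero $H_*(F)=k[s]$. In odd characteristic $p$, the first operation on $s$ has weight $p$ and degree at least $2p-3\ge p$. Further operations multiply weight by $p$ and degree by at least $p$. In both cases $F/s$ is steep, and hence so is $R/s$.

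\emph{Characteristic two.} The polynomial generators are the classes $Q_{i_1}\cdots Q_{i_r}x$ with $1\le i_1\le\dots\le i_r$. The operation $Q_i$ doubles weight and takes degree $e$ to $2e+i$. So the only generators of degree less than their weight are
$$s_j=Q_1^js,\qquad j\ge0,$$
of weight $2^j$. Since $\gamma$ maps to the transposition, its class is $z_1=s_1+sb$ for some $b\in H_1(Y)$. Put $z_0=s$ and $z_{j+1}=Q_1z_j$ for $j\ge1$. The Cartan formula
$$Q_1(xy)=(Q_1x)y^2+x^2Q_1y$$
shows inductively that $z_j\equiv s_j$ modulo $(s_0,\dots,s_{j-1})$. Thus the $z_j$ form a regular sequence, and
$$K_m=F/z_0\otimes_F\dots\otimes_FF/z_m$$
has homology $H_*(F)/(s_0,\dots,s_m)$. It is steep in weights below $2^{m+1}$. By the filtration of $R$, the same is true of $R\otimes_FK_m$.

The pentagon kills $z_1$ in $H_*(R)$, and hence kills every $z_j$ with $j\ge1$. For such $j$ the $R$-module $R/z_j$ has $R$ as a summand. So $R/s$ is a summand of $R\otimes_FK_m$. Letting $m$ grow proves the claim.

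\emph{Local coefficients.} Let $d\ge2$, let $k$ have characteristic other than two, and let $\chi$ be a nontrivial character of $\pi_1\B_d$. By Lemma~\ref{pi} it is nontrivial on every coordinate copy of $Y$, so $H_0(Y;\chi)=0$. Hence the $\chi$-twisted homology of the factor $\F_{d-j}$ in Lemma~\ref{strata} vanishes below degree $d-j$. That lemma now gives $H_i(\B_d;\chi)=0$ for $i<d$.

By the claim and Lemma~\ref{pi}, the map $\B_d\to\B_{d+1}$ is an isomorphism on $\pi_1$ for $d\ge2$. Call this group $A$. The module $k[A]$ is a sum of characters, or in characteristic two an iterated extension of trivial modules. Therefore $H_i(\B_{d+1},\B_d;k[A])=0$ for $i\le d$ and every $k$. The integral groups are finitely generated, so they vanish too. The relative Hurewicz theorem finishes the proof.
\end{proof}

\begin{lemma}\label{count}
The Betti numbers of $\B_\infty$ are at most those of $BO$.
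\end{lemma}

\begin{proof}
Each $\F_k$ is rationally acyclic. So in Lemma~\ref{strata} an essential sphere $\Sigma$ contributes one copy of $\Q$, in degree $|\Sigma|$, if all its automorphisms preserve orientation. Otherwise it contributes nothing.

By Theorem~\ref{cones}(3), rotation through one step has determinant $(-1)^{n-1}$ on $V_n$. For odd $n$ a reflection has determinant $(-1)^{(n+1)/2}$. Hence only joins of the spheres $\Sigma_{4k+3}$, $k\ge1$, can contribute. These have ranks $4,8,12,\dots$, which are the degrees of the Pontryagin classes.
\end{proof}

\section{Realizations of bundles and manifolds}\label{five}

Let $q_k\in H^{4k}(BO;\Z)$ be the $k$th Newton polynomial in the Pontryagin classes. On a sum of oriented plane bundles with Euler classes $e_i$ it equals $\sum e_i^{2k}$. The $q_k$ are rationally primitive and generate $H^*(BO;\Q)$.

\begin{theorem}\label{bo}
The map $\tau:\B_\infty\to BO$ is a rational equivalence and has a homotopy section.
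\end{theorem}

\begin{proof}
Group completion turns $\tau$ into a map of connective spectra $\mathbf b\to ko$. The comparison map $\B_\infty\to\Omega_0^\infty\mathbf b$ is acyclic and $\pi_1\B_\infty$ is abelian, so it is an equivalence. By Theorem~\ref{stab} the homology and homotopy groups of $\B_\infty$ are finitely generated.

Let $p>2k+1$ be prime. The rotations of $\Sigma_p$ give a map $B\Z/p\to\B_\infty$. If $e$ is the Euler class of $L$, then $\tau^*q_k$ pulls back to
$$q_k(V_p)=\sum_{j=2}^{(p-1)/2}j^{2k}e^{2k}=-e^{2k}\ne0.$$
This holds for infinitely many $p$, so $\tau^*q_k$ has infinite order. Being primitive, it is nonzero on $\pi_{4k}\otimes\Q$. So $\tau$ is surjective on rational homotopy. The rational homology of each space is the free commutative algebra on its rational homotopy, and Lemma~\ref{count} shows that $\tau$ is a rational equivalence. Consequently the cofiber $\mathbf c$ of $\mathbf b\to ko$ has finite homotopy groups.

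Next we lift the universal plane bundle $L\in ko^0(BO(2))$ to $\mathbf b$. The obstruction lies in $\mathbf c^0(BO(2))$. The map from the colimit of the spaces $BD_{m!}$ to $BO(2)$ is an isomorphism on homology with finite coefficients. The groups $\mathbf c^*(BD_{m!})$ are profinite, so there is no $\lim^1$ term, and
$$\mathbf c^0(BO(2))\cong\lim_m\mathbf c^0(BD_{m!}).$$
It is therefore enough to lift $L$ over each $BD_n$ with $n\ge4$. There
$$L=(\R^n\otimes\det)-\det-V_n.$$
The first two terms are signed permutation representations, realized by actions of $D_n$ on objects $(Q,\emptyset)$. The third is realized by the object $(\mathrm{point},\Sigma_n)$. So the obstruction vanishes.

The map in (B) now factors through $\B_\infty$. Hence $\tau$ has a section over each finite skeleton of $BO$. Its fiber has finite homotopy groups, so there are only finitely many such sections up to homotopy. We can thus choose them compatibly.
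\end{proof}

\begin{theorem}\label{main}
Let $M$ be a compact connected PL manifold with nonempty boundary. Then $M$ has a compatible smooth structure if and only if it has an associahedral cubulation. Given the smooth structure, the cubulation can be chosen so that its interior, with the smooth structure of Section~\ref{three}, is diffeomorphic to the interior of $M$.
\end{theorem}

We prove this in Section~\ref{six}. Since the boundary of a smooth manifold is smooth, it follows that a closed PL manifold $M$ is smoothable exactly when $M\times[0,1]$ has an associahedral cubulation.

\begin{remark}
Associahedral spheres are flag. By Gromov's link condition, a closed manifold with an associahedral cubulation is nonpositively curved, hence aspherical. This is why a boundary is needed.
\end{remark}

We turn to characteristic classes. By Theorem~\ref{bo} the bound in Lemma~\ref{count} is attained, so every automorphism of $\Sigma_{4k+3}$ preserves orientation. Fix an orientation of the dual polytope $\K(4k+2)$.

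Let $X$ be an associahedral cubulation. The cells dual to its interior cubes form a complex homotopy equivalent to $X$. Define a cochain $a_k$ on the oriented $4k$-cells of this complex. It is $+1$ or $-1$ on a copy of $\K(4k+2)$, according as the two orientations agree or differ, and it is $0$ on every other cell.

\begin{theorem}\label{pont}
The cochain $a_k$ is a cocycle. For one of the two choices of orientation of $\K(4k+2)$, every $X$ satisfies
$$[a_k]=2^{2k+1}(4k+1)!!\;q_k(TX)\quad\text{in }H^{4k}(X;\Q).$$
\end{theorem}

\begin{proof}
The rational homology of $(\B^{(j)},\B^{(j-1)})$ is concentrated in degree $j$, and vanishes unless $4$ divides $j$. So these groups form a chain complex with zero differential which computes $H_*(\B;\Q)$. Multiplication corresponds to join. Hence $H_*(\B_\infty;\Q)$ is a polynomial algebra on the classes $[\Sigma_{4k+3}]$.

Let $\alpha_k$ take the value $1$ on $[\Sigma_{4k+3}]$ and $0$ on all other monomials. It is primitive, so $\alpha_k=\lambda_k\tau^*q_k$ for a rational number $\lambda_k$.

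The assignment $c\mapsto(c,\lk c)$ is a functor on the poset of interior cubes, and it classifies $TX$. It carries the $j$-skeleton of the dual complex into $\B^{(j)}$. A dual $j$-cell goes to the relative class of its link if that link is essential, and to zero otherwise. Thus $a_k$ is the pullback of the cocycle $\alpha_k$, and $[a_k]=\lambda_kq_k(TX)$.

To find $\lambda_k$ we use one example. The argument just given applies to any manifold assembled from open stars of cubes with associahedral links. Take a finite manifold cover of the space of metric ribbon graphs of genus $g$ with one boundary component, with edge lengths as cube coordinates. The link of the orthant of a graph is the join of the spheres $\Sigma_n$, one for each vertex of valence $n\ge4$. So $a_k$ is dual to the cycle of graphs with a $(4k+3)$-valent vertex, and
$$[a_k]=\pm2^{2k+1}(4k+1)!!\,\kappa_{2k}$$
by \cite{Igu,Mon}.

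The space of graphs is homeomorphic to $\mathcal M_{g,1}\times\R$ \cite{Har}, and rational Pontryagin classes are topological invariants by Novikov's theorem. The cotangent bundle of $\mathcal M_{g,1}$ is the bundle of quadratic differentials with at most a simple pole at the marked point. Grothendieck--Riemann--Roch gives its character as $\mathrm{ch}_{2k}=\kappa_{2k}/(2k)!$, since the Bernoulli polynomial has $B_{2k+1}(2)=2k+1$. So $q_k=\kappa_{2k}$. This class is nonzero for large $g$ \cite{Mil}, and $\lambda_k$ is determined.
\end{proof}

\begin{example}
We have $[a_1]=120\,p_1$. In a closed oriented associahedral $4$-manifold, the signed number of dual cells $\K(6)$ is therefore $360$ times the signature. Since $q_k(\mathbb CP^{2k})\ne0$, every associahedral cubulation of $\mathbb CP^{2k}\times[0,1]$ uses $\K(4k+2)$. So Theorem~\ref{main} fails if the dimensions of the associahedral factors are bounded.
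\end{example}

\section{Proof of Theorem~\ref{main}}\label{six}

One direction is Theorem~\ref{smooth}. For the other, let $M$ be a compact connected smooth $d$-manifold with nonempty boundary. The case $d=1$ is trivial, so assume $d\ge2$. Let $W$ be $M$ with an open collar attached. We first cubulate $W$ locally, then adjust the boundary of $M$, and finally cut out a finite complex.

\begin{lemma}\label{atlas}
The manifold $W$ has a smooth atlas with values in the objects of $\C_d$, whose transition germs are composites of germs of morphisms and their inverses.
\end{lemma}

\begin{proof}
The manifold $W$ has the homotopy type of a finite complex of dimension less than $d$. By Theorem~\ref{bo} its stable tangent bundle lifts to $\B_\infty$, and by Theorem~\ref{stab} the lift compresses into $\B_d$. Over such a complex, stably isomorphic bundles of rank $d$ are isomorphic. So $TW$ is a pullback of $\tau$.

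Let $\Gamma$ be the groupoid of germs in the statement. The objects of $\C_d$ are contractible manifolds, so $\B_d$ is equivalent to their homotopy colimit. Taking germs maps this homotopy colimit to $B\Gamma$, and pulls $\nu$ back to $\tau$. Now apply (C).
\end{proof}

The transition germs preserve cube coordinates up to permutation and $t\mapsto1-t$. Near any $p\in W$, absorb the factors $C(\Sigma_4)=\R$ into the cube. This identifies a neighborhood of $p$ with an open subset of $\R^k\times C(\Sigma)$, where $\Sigma$ is essential and $p$ lies over the apex. We call the coordinates of $\R^k$ \emph{flat at $p$}. They are well defined up to signs, order and translation, and they remain flat at nearby points.

The points with a given $\Sigma$ form a smooth submanifold $W_\Sigma$. Flat coordinates define a projection $\pi$ onto $W_\Sigma$ from a neighborhood of it.

\begin{lemma}\label{boundary}
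After an isotopy, $M=\{f\le0\}$ for a smooth function $f$ with regular value $0$, which near each $p\in\partial M$ depends only on the coordinates flat at $p$.
\end{lemma}

\begin{proof}
Start with any defining function, and treat the strata $W_\Sigma$ in order of decreasing rank. Suppose the condition holds along all strata of higher rank than $\Sigma$. Near those strata $\partial M$ is already transverse to $W_\Sigma$, and $f=f\circ\pi$. So only a compact part of $W_\Sigma$ needs attention. A small perturbation makes $\partial M$ transverse there as well.

Let $\beta$ be an $\Aut\Sigma$-invariant cutoff function on $C(\Sigma)$, equal to $1$ near the apex and with small support. Near this compact part of $W_\Sigma\cap\partial M$ put
$$f_t=f+t\beta\,(f\circ\pi-f),\qquad 0\le t\le1,$$
and cut off the change where $f$ is bounded away from zero. At each point of $W_\Sigma\cap\partial M$, some flat partial derivative of $f$ is nonzero. Since $\beta$ does not depend on flat coordinates, the same derivative of $f_t$ is nonzero nearby, provided the support of $\beta$ is small enough. So the sets $\{f_t\le0\}$ form an isotopy, and $f_1$ satisfies the condition along $W_\Sigma$.
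\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\delta>0$ so small that the compact collar $Z=\{|f|\le\delta\}$ is covered by finitely many charts, each having a signed flat coordinate field $\partial$ with $\partial f>0$. Let $\eta$ be a convex combination of these fields, by a partition of unity with compact supports in the charts. Then $\eta f>0$ on $Z$.

Subdivide every cube coordinate into $m$ equal parts. This subdivision is preserved by the transition germs. For large $m$, each small cube meeting $\{f\le\delta\}$ lies, with its neighbors, in a single chart. These small cubes thus belong to a genuine cube complex, and their links are associahedral. Let $\U$ be the set of closed small cubes that meet $M$, and put
$$N=\bigcup_{c\in\U}H_c.$$
The set $\U$ is closed under passing to larger cubes, so Lemma~\ref{handles} applies. In particular $N$ is a PL manifold. It is a subcomplex of the threefold subdivision, and its interior cubes have associahedral links. For large $m$ we also have
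$$\{f\le-\delta/2\}\subset N\subset\{f<\delta/2\}.$$
It remains to identify $N$ with $M$.

Consider one of the chosen fields $\partial$, on the support of its partition function. We claim that moving in the direction $-\partial$ never leaves $N$. Write a nearby small cube as $c_0\times c'$, where $c_0$ is a vertex or an edge in the direction of $\partial$. Since $\partial f>0$, the minimum of $f$ on this cube is attained over the lower end of $c_0$. As a point moves in the direction $-\partial$, it passes through handles with the same $c'$, and the lower end of $c_0$ does not increase. So the minimum of $f$ does not increase, and membership in $\U$ is preserved.

Now let $p\in\partial N$, and take the coordinates $t_j$ from the proof of Lemma~\ref{handles}. Discard those on which $N$ does not depend near $p$. The set $N$ is stable under increasing each $t_j$. If $\partial$ increased one of the remaining $t_j$, the claim would make $N$ stable under decreasing it too, and $N$ would not depend on it. Hence $dt_j(\eta)\le0$ for all remaining $j$.

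Let $\zeta$ be the outward field of Lemma~\ref{handles}, extended over $Z$. It satisfies $dt_j(\zeta)<0$. For small $\varepsilon>0$ the field $\eta+\varepsilon\zeta$ therefore crosses $\partial N$ transversely outward, and it still increases $f$ throughout $Z$. Each of its flow lines runs across $Z$, beginning inside $N$ and ending outside. So it meets $\partial N$ exactly once, and it also meets $\partial M$ exactly once.

By (D) and Lemma~\ref{handles}, the cube complex $N$ is PL homeomorphic to $M$, and the two interiors are diffeomorphic. Thus $N$ is the required associahedral cubulation.
\end{proof}

\end{document}
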